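\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathbf P}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{\bigwedge}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bX}{\mathbf X}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
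\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology characters for hooks]{Cohomology characters for hook Weyl functors of the cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cohomology table of every hook Weyl functor of the cotangent bundle on projective space, with its torus action, in every dimension and every positive characteristic. The case of a single row is equivalent to the computation of line bundle cohomology on the incidence correspondence, and is due to Kyomuhangi, Marangone, Raicu and Reed. We also refine their theorem by finding all multigraded Betti numbers of the cohomology modules whose Hilbert series they compute. The proofs compare two filtrations on a double complex attached to the quadric $x_1y_1+\cdots+x_ny_n$, using Frobenius descent for Tor groups over this quadric. As an application we obtain the cohomology of new families of line bundles on complete flag varieties.
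\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, Bott's theorem gives the cohomology of all irreducible homogeneous bundles on projective space. We study two questions about what replaces it in characteristic $p>0$. Here $\Omega$ is the cotangent bundle and $\bb W_\lambda$ is the Weyl functor of a partition $\lambda$.

\begin{problem}\label{pb:table}
Find the cohomology of all twists of $\bb W_\lambda\Omega$.
\end{problem}

\begin{problem}\label{pb:betti}
Find the Betti numbers of the graded modules formed by these cohomology groups.
\end{problem}

\noindent For a single column, $\bb W_\lambda$ is an exterior power and both answers are classical. For a single row, $\bb W_\lambda$ is a divided power, and Problem~\ref{pb:table} was solved by Kyomuhangi, Marangone, Raicu and Reed \cite[Theorem~1.3]{KMRR}. We solve Problem~\ref{pb:table} for all hooks, a two-parameter family that contains both rows and columns. We also solve Problem~\ref{pb:betti} for the modules considered in \cite{KMRR}. Neither result restricts the characteristic or the dimension.

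\smallskip

\noindent{\bf The main objects.} Let $\kk$ be algebraically closed of characteristic $p>0$. Put $V=\kk^n$ with $n\geq2$, $S=\Sym V$, $\PP=\operatorname{Proj}S$ and $\mc R=\Omega(1)$. For $d\geq0$ and $b\geq1$ we abbreviate
\[\bb W_{d,b}=\bb W_{(d+1,1^{b-1})}=\ker\Big(D^d\oo\bw^b\longrightarrow D^{d-1}\oo\bw^{b+1}\Big),\]
so that $\bb W_{d,1}=D^{d+1}$ and $\bb W_{0,b}=\bw^b$. The character of a representation $W$ of the diagonal torus, in variables $z_1,\dots,z_n$, is denoted $[W]$, and $h^i(\mc E)=[H^i(\PP,\mc E)]$.

For $e<0$ the cohomology characters of $\bb W_{d,b}\mc R(e)$ do not depend on $p$. For $e\geq0$ only $h^0$ and $h^1$ can be nonzero, and by Lemma~\ref{lem:hooks} they satisfy
\begin{equation}\label{eq:sym}
\begin{aligned}
h^0(\bb W_{d,b}\mc R(e))&=h^1(\bb W_{e,b}\mc R(d))\\
&=h^1(\bb W_{d,b}\mc R(e))+s_{(d+1,1^{b-1})}s_{(e)}-s_{(d)}s_{(e+1,1^{b-1})},
\end{aligned}
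\end{equation}
where $s_\lambda$ is a Schur polynomial. So the whole table is known once we have $h^1$ for $e\geq d$. This is the range where $h^1$ vanishes in characteristic zero.

\smallskip

\noindent{\bf The main ideas.} For divided powers, cohomology is the kernel and cokernel of $\omega=\sum x_iy_i$ acting on a module $M$. For hooks, we write $\omega=\theta\eta+\eta\theta$, where $\theta,\eta$ are two Koszul differentials on $M\oo\bw V$, and cohomology becomes their common kernel and common cokernel. Reducing modulo $\omega$ gives a double complex, whose terms are known from \cite{KMRR}. The new information we need concerns its differentials.

The truncations of this double complex compute Tor groups over the quadric $\omega=0$. Below the linear strand, these groups are unchanged when the quadric is replaced by its Frobenius twist. Duality handles the degrees above the linear strand, and an Euler characteristic handles the strand itself. What remains is the relative position of the two filtrations on total cohomology, which matters only when $e=d$. We use the de Rham differential to reduce this question to special weights, and settle it for those weights using spinor modules.

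\medskip

\noindent{\bf Generating functions for cohomology.} We write $f|_N$ for the degree $N$ part of $f\in\bb Z[[z_1,\dots,z_n]]$, and $F^p$ for the substitution $z_i\mapsto z_i^p$. Let $E_i$ be the elementary symmetric polynomials. Let $h^{(p)}_i$ be the sum of the monomials of degree $i$ with all exponents less than $p$. Both are zero for $i<0$. We put $h^{(p)}_{>i}=\sum_{j>i}h^{(p)}_j$, and similarly for other inequalities. The symbol $\delta(P)$ is $1$ if the condition $P$ holds, and $0$ otherwise.

For $\ul a\in\bb Z^n_{\geq0}$ and $0<c<p$, let $\nu_c(\ul a)$ be the number of Jordan blocks of size $c$ of $T_1+\cdots+T_n$ on $\kk[T_1,\dots,T_n]/(T_1^{1+a_1},\dots,T_n^{1+a_n})$. We extend this to all $c\in\bb Z$ by the rules $\nu_{-c}=-\nu_c$ and $\nu_{c+2p}=\nu_c$, and set
\[\bN_c=\sum_{\ul a}\nu_c(\ul a)z^{\ul a},\qquad
\bH_0=\sum_{|\ul a|\text{ even}}\nu_1(p\ul a)z^{\ul a},\qquad
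\bH_1=\sum_{|\ul a|\text{ odd}}\nu_{p-1}(p\ul a)z^{\ul a}.\]
The index of $\bH_j$ is read modulo $2$. These series are computed in \cite[Proposition~5.9]{KMRR}. There $(\bH_0,\bH_1)$ is the first column of an explicit infinite product of $2\times2$ matrices, and
\begin{equation}\label{eq:factor}
\bN_c=A_c\,F^p(\bH_0)+A_{p-c}\,F^p(\bH_1)\qquad(0<c<p).
\end{equation}
The polynomial $A_c$ consists of the terms of $\bN_c$ with all exponents less than $p$, and is given by a Verlinde sum.

We build three new families from these series. For $b,c\geq1$ let
\[\bX_{b,c}=\bN_c\sum_{i\geq0}E_{b-1-c-2i}\;-\;h^{(p)}_{(p-1)b-pc}\,F^p(\bH_{b-c}),\]
which is zero for $c\geq b$. Put $\bL_0=1$, and $\bL_b=0$ for $b<0$. For $b\geq1$, let $\bL_b$ and $\bD_b$ be the unique solutions of
\begin{align}
\bL_b&=\sum_{c\geq1}(-1)^{c-1}\bX_{b,c}+h^{(p)}_{(p-1)b}\,F^p(\bL_b),\label{eq:L}\\
\bD_b&=\sum_{N\equiv-b\ (\mathrm{mod}\ 2p)}\ \sum_{c\geq1}(-1)^{c-1}c\,\bX_{b,c}|_N+h^{(p)}_{(p-1)b}\,F^p(\bD_b).\label{eq:D}
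\end{align}
When $p=2$ we simply take $\bD_b=0$. Finally, put $\bR_{0,0}=\sum_{\ul a\neq0}z^{\ul a}$ and $\bR_{b,0}=0$ for $b\neq0$. Put $\bR_{b,m}=0$ if $m<0$ or $p\nmid m$, and for $m\geq1$ define
\begin{equation}\label{eq:R}
\begin{aligned}
\bR_{b,pm}=h^{(p)}_{\geq0}\,F^p(\bR_{b,m})&+h^{(p)}_{>(p-1)b}\,F^p\big(\bL_b|_{2m-b}\big)\\
&+h^{(p)}_{<(p-1)(b-1)}\,F^p\big((\bH_{b-1}-\bL_{b-1})|_{2m-b+1}\big).
\end{aligned}
\end{equation}
The proofs will show that $\bL_b$, $\bD_b$ and $\bR_{b,m}$ have non-negative coefficients.

\begin{theorem}\label{thm:main}
For $b\geq1$ and $e\geq d\geq0$ we have
\[\begin{aligned}
h^1(\bb W_{d,b}\mc R(e))={}&\sum_{i=1}^d\sum_{j\geq1}(-1)^{i+j}E_{b+i-j}\cdot h^1\big(D^{d+1-i}\mc R(e+j-1)\big)\\
&+\Big(\sum_{j\leq b}(-1)^{b-j}\bR_{j,e+b}-\sum_{j>b}(-1)^{b-j}\bR_{j,d+b}+\delta(d=e)\,\bD_b\Big)\Big|_{d+b+e}.
\end{aligned}\]
\end{theorem}

The characters on the right of the first line are those computed in \cite[Theorem~1.3]{KMRR}. They are also determined by the case $b=1$ of Theorem~\ref{thm:main}, by induction on $d$. The second line vanishes unless $p$ divides $d+b$ or $e+b$.

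\begin{example}
Let $p=2$. Then $\bH_1=0$, and $\bH_0$ is the sum of the $z^{\ul a}$ for which $\ul a$ has Nim-sum zero. Equation \eqref{eq:L} gives $\bL_b=0$ for odd $b$, and
\[\bL_b=(E_0+E_2+\cdots+E_{b-2})\,F^2(\bH_0)+E_b\,F^2(\bL_b)\]
for even $b\geq2$. One finds $\bR_{2,4}|_6=F^2(E_3)$ and $\bR_{4,4}|_6=E_6$, so that
\[h^1(\bb W_{(3,1)}\mc R(2))=E_2E_4-E_1E_5+F^2(E_3).\]
For $p=3$ we get $h^1(\bb W_{(2,1)}\mc R(1))=E_4$, and here the only contribution is from $\bD_2$.
\end{example}

\noindent{\bf Syzygies of the cohomology modules.} For $d\geq0$, consider the $S$-module
\[\ol M_d=\bigoplus_{e\geq0}H^1(\PP,D^{d+1}\mc R(e-1)),\]
graded by $e$. The generating function of \cite[Theorem~1.3]{KMRR} records the multigraded Hilbert series of these modules, and hence the alternating sums of their Betti numbers. We determine each Betti number separately.

\begin{theorem}\label{thm:betti}
For all $d,b,m\geq0$ we have
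\[\big[\Tor^S_b(\ol M_d,\kk)_m\big]=\Big(\bR_{b,m}+\bR_{b-1,m-1}+\delta(m=d+b)\,(\bL_b-\bL_{b-2})\Big)\Big|_{d+m}.\]
In particular, syzygies outside the strand $m=d+b$ occur only in degrees $m\equiv0,1\pmod p$.
\end{theorem}

\begin{example}
Take $n=3$ and $d=3$. In characteristic zero $\ol M_3$ has a pure resolution with degrees $0,1,5,6$ \cite{EFW}. For $p=3$, Theorem~\ref{thm:betti} shows that its minimal resolution is
\[0\to S(-6)^3\oplus S(-7)^3\to S(-3)\oplus S(-5)^9\oplus S(-6)\to S(-1)^{15}\to S^{10}.\]
This agrees with the Hilbert function $10,15,15,11,3$ obtained from \cite{KMRR}.
\end{example}

\noindent{\bf Line bundles on flag varieties.} Let $n\geq3$. Let $\mc O(\lambda)$, for $\lambda\in\bb Z^n$, be the line bundles on the complete flag variety, normalized so that dominant weights have sections. Assume that $\lambda_2\geq\cdots\geq\lambda_{n-1}$, and let $\lambda_1,\lambda_n$ be arbitrary. The incidence correspondence accounts for the weights with $\lambda_2=\lambda_{n-1}$. Put $l_i=\lambda_i-i$, and call an integer a \emph{gap} if it lies in $[l_{n-1},l_2]\setminus\{l_2,\dots,l_{n-1}\}$.

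\begin{corollary}\label{cor:flag}
Theorem~\ref{thm:main} determines all cohomology characters of $\mc O(\lambda)$ in each of the following cases.
\begin{enumerate}
\item $\lambda_2-\lambda_{n-1}\leq1$.
\item $\lambda_2-\lambda_{n-1}\leq p-n+2$, and at most one gap is congruent to $l_1$ or $l_n$ modulo $p$.
\end{enumerate}
\end{corollary}

We do not know how to remove the condition on gaps in (2). Doing so would require partitions that are not hooks.

\medskip

\noindent{\bf Related work.} The closest work is \cite{KMRR}, which follows \cite{GR} and \cite{OD}. We use its results on short Jordan blocks, and its idea of comparing $\omega$ with $\omega^p$. Raicu and VandeBogert \cite{RV} compute the stable cohomology of hook Schur functors of $\Omega$, and prove stable vanishing for Weyl functors with $\lambda_1\geq2$. Those results concern the untwisted bundles for $n\gg0$. Frobenius pushforwards on quadrics were decomposed into line bundles and spinor bundles by Langer \cite{Lan} and Achinger \cite{Ach}, and Lemma~\ref{lem:special} uses the same principle. The complex in Lemma~\ref{lem:top} is modelled on the complexes that compute Aeppli and Bott--Chern cohomology \cite{Sch}.

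\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} translates the problem into linear algebra. Section~\ref{sec:double} expresses the answer through three numerical invariants of a double complex. The first is computed in Section~\ref{sec:quadric}, and the other two in Section~\ref{sec:filtrations}. The results stated above are deduced in Section~\ref{sec:characters}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two Koszul differentials}
Let $R=\kk[x_1,\dots,x_n,y_1,\dots,y_n]$ and $\omega=\sum x_iy_i$. The space $M=\bigoplus_{d,e}D^dV\oo\Sym^eV$ has a monomial basis $u^{(\ul d)}x^{\ul e}$. It is an $R$-module, where $y_i$ lowers $d_i$ by one, and acts as zero if $d_i=0$. Taking cohomology in
\[0\to D^{d+1}\mc R\to D^{d+1}V\oo\mc O\to D^dV\oo\mc O(1)\to0\]
identifies $\ol M=M/\omega M$ with $\bigoplus_d\ol M_d$.

Let $\xi_I$, for $I\subseteq\{1,\dots,n\}$, be the standard basis of $\bw V$. Its weight is the indicator vector $\ul1_I$. Let $\iota_i$ be the contraction dual to $\xi_i$. On $M\oo\bw V$ we define
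\[\theta=\sum_ix_i\iota_i,\qquad\eta=\sum_iy_i\xi_i,\qquad\partial=\theta+\eta,\]
and we let $\sigma$ be the de Rham differential $x_i\mapsto\xi_i$. These operators are natural in $V$. On $D^dV\oo\Sym^eV\oo\bw^bV$ they satisfy
\begin{equation}\label{eq:relations}
\theta^2=\eta^2=\sigma^2=0,\qquad\partial^2=\omega,\qquad\sigma\eta+\eta\sigma=0,\qquad\sigma\theta+\theta\sigma=b+e.
\end{equation}

Fix a weight $\ul a\in\bb Z^n_{\geq0}$, put $N=|\ul a|$, and let $K=K_{\ul a}$ be the corresponding weight space of $M\oo\bw V$. Permuting the entries of $\ul a$, or appending zeros, does not change $K$. We write $K^{m,e}$ for the part with symmetric degree $e$, exterior degree $b=m-e$ and divided power degree $d=N-m$. Then $\eta$ has bidegree $(1,0)$ and $\theta$ has bidegree $(0,1)$.

Pairing $u^{(\ul d)}x^{\ul e}\xi_I$ with $u^{(\ul e)}x^{\ul d}\xi_I$ gives a duality
\begin{equation}\label{eq:duality}
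(K^{m,e})^\vee\simeq K^{N-e,N-m},\qquad\text{under which $\theta$ and $\eta$ are adjoint.}
\end{equation}
The Koszul complex $(K^{m,\bullet},\theta)$ is exact for $m\neq0$. By duality, $(K^{\bullet,e},\eta)$ is exact for $e\neq N$. We set
\[C=K/\omega K,\qquad Z=\ker(\omega|_K),\qquad\Top=K/(\theta K+\eta K),\qquad\Soc=\ker\theta\cap\ker\eta.\]

\subsection{Concrete realization of the cohomology of hooks}

\begin{lemma}\label{lem:hooks}
Let $d\geq0$ and $b\geq1$. If $e\geq0$, then $\bb W_{d,b}\mc R(e)$ has cohomology only in degrees $0$ and $1$. In a weight with $N=d+b+e$, these groups are $\Soc^{b+e,e}$ and $\Top^{b+e,e}$ respectively, and \eqref{eq:sym} holds.

If $e<0$ and $b<n$, then the only cohomology is $H^b=D^dV$ for $e=-b$, and $H^{n-1}$ for $e\leq-n$. Its character is therefore given by the Euler characteristic.
\end{lemma}

\begin{proof}
We claim that there is an exact sequence
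\[0\to\bb W_{d,b}\mc R(e)\to\bb W_{d,b}V\oo\mc O(e)\overset{\theta}{\to}D^dV\oo\bw^{b-1}\mc R(e+1)\to0.\]
By equivariance it suffices to check this at the point $(1,0,\dots,0)$, where $\theta=\iota_1$ and $\omega=y_1$. The operator $y_1$ is surjective on $DV\oo\bw\mc R$, where it equals $\theta\eta$. This proves surjectivity. An element killed by $\theta$ and $\eta$ is killed by $\iota_1$ and $y_1$, so it lies in $D^d\mc R\oo\bw^b\mc R$. This identifies the kernel.

Bott's formula for $\bw^{b-1}\mc R(e+1)=\Omega^{b-1}(b+e)$ holds in every characteristic, and gives the assertions for $e<0$. For $e\geq0$ the last two terms of the sequence have no higher cohomology. So $H^0$ and $H^1$ are the kernel and cokernel of $\theta:(\ker\eta)^{b+e,e}\to(\ker\theta)^{b+e,e+1}$. By exactness of $\theta$ and $\eta$, these are $\Soc^{b+e,e}$ and $\Top^{b+e,e}$. The two equalities in \eqref{eq:sym} follow from \eqref{eq:duality} and from the Euler characteristic.
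\end{proof}

\subsection{Short Jordan blocks}
The weight space $M_{\ul a}$ is $\kk[T_1,\dots,T_n]/(T_1^{1+a_1},\dots,T_n^{1+a_n})$, where $T_i=x_iy_i$, and $\omega$ acts as $\sum T_i$. Write $J_c$ for a Jordan block of size $c$. We use the following facts from \cite[Theorem~1.8, Section~3, Theorem~5.8]{KMRR}.
\begin{itemize}
\item[(J1)] If $p\nmid c$, every block $J_c$ of $M_{\ul a}$ is generated in symmetric degree $(N+1-c)/2$.
\item[(J2)] If $p\mid c$, all blocks of $J_c\oo J_{c'}$ have size divisible by $p$.
\item[(J3)] If $0<c<p$, then $J_{p-1}\oo J_c$ is the sum of $J_{p-c}$ and copies of $J_p$.
\end{itemize}
From now on we write
\[\ul a=p\ul a'+\ul a^0\quad\text{with }0\leq a^0_i<p,\qquad N'=|\ul a'|,\qquad N^0=|\ul a^0|.\]
We let $\nu_c$ be zero on weights with a negative entry, and we put
\[P_{\ul a}(w,t)=\sum_{m,e}\dim C^{m,e}\,(-w)^{m-e}t^m.\]
The next lemma is a variant of \cite[Theorem~4.2]{KMRR}.

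\begin{lemma}\label{lem:hilbert}
Let $\widetilde P_{\ul a}$ be defined like $P_{\ul a}$, with $K/\omega^pK$ in place of $C$. Then
\[P_{\ul a}(w,t)=\frac{1-t}{1-t^p}\,\widetilde P_{\ul a}(w,t)+\sum_I\sum_{c\geq1}(-w)^{|I|}\,\nu_c(\ul a-\ul1_I)\,t^{(N+|I|+1+c)/2}.\]
The coefficient of $t^m$ in $\widetilde P_{\ul a}(w,t)-P_{\ul a'}(w,t^p)$ is divisible by $1-w$. If $p\mid m$, it is divisible by $(1-w)^2$.
\end{lemma}

\begin{proof}
We have $K=\bigoplus_IM_{\ul a-\ul1_I}\xi_I$. Consider a block $J_c$ in the summand $I$, generated in first degree $g$. Its contribution to $P_{\ul a}-\frac{1-t}{1-t^p}\widetilde P_{\ul a}$ is zero if $c\geq p$, and is $(-w)^{|I|}t^g(t^c-t^p)/(1-t^p)$ if $c<p$. In the second case $g=(N+|I|+1-c)/2$ by (J1). Expanding the fraction gives the formula.

Next, $K$ is the tensor product over $i$ of the modules $B_i\oplus T_iB_i$, where $B_i=\kk[T_i]/(T_i^{1+a_i})$. Here $T_iB_i$ has exterior degree one, and $m$ is the degree in the $T_i$. Decompose the $i$-th factor over $\kk[T_i^p]$ according to the residue $\beta_i$ of the exponent modulo $p$. This decomposition is preserved by $\omega^p=\sum T_i^p$.

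The summand $\ul\beta=0$ is $K_{\ul a'}$ with $T_i$ replaced by $T_i^p$, and contributes $P_{\ul a'}(w,t^p)$. If $\beta_i\neq0$, the $i$-th factor consists of two copies of one module, in exterior degrees $0$ and $1$. So each nonzero $\beta_i$ contributes a factor $1-w$. If $p\mid m$ and $\ul\beta\neq0$, then at least two of the $\beta_i$ are nonzero.
\end{proof}

\section{A double complex and its truncations}\label{sec:double}

Both $C$ and $Z$ are double complexes, with total differential $\partial$ and total degree $m+e$. For a bigraded space, let $\mc F^m$ denote the part with first degree $>m$, and $\mc G^e$ the part with second degree $>e$. We abbreviate $C/\mc F^mC$ to $C/\mc F^m$, and so on.

\begin{lemma}\label{lem:ZC}
The natural map $Z\to C$ is a quasi-isomorphism, and the cohomology $H=H_{\ul a}$ lies in total degree $N$. There are isomorphisms, compatible with the maps to $H$,
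\[H^j(\mc F^{m-1}Z)\simeq H^j(\mc F^mC)\quad(m\neq0),\qquad H^j(\mc G^{e-1}Z)\simeq H^j(\mc G^eC)\quad(e\neq N).\]
\end{lemma}

\begin{proof}
For any finite dimensional graded $\kk[\partial]$-module $Y$, the map $\ker(\partial^2|_Y)\to Y/\partial^2Y$ is a quasi-isomorphism. Indeed, on both sides the cohomology comes from the Jordan blocks of $\partial$ of size one. Taking $Y=K$ gives the first assertion. By (J1), an element of $Z^{m,e}$ lies in $\omega K$ unless $d=e$, that is, unless $m+e=N$. This gives the second assertion.

Now take $Y=\mc F^{m-1}K$. There is an exact sequence of complexes
\[0\to\mc F^mC\to Y/\omega Y\to K^{m,\bullet}\to0,\]
whose last term is exact for $m\neq0$. The argument for $\mc G$ is the same.
\end{proof}

Let $\mc F^mH$ and $\mc G^eH$ be the images in $H$ of the cohomology of $\mc F^mC$ and $\mc G^eC$. Our first invariant is
\[r_{b,m}(\ul a)=\dim\coker\big(H^{2m-b}(C)\to H^{2m-b}(C/\mc F^m)\big).\]
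The other two are zero unless $b\equiv N\pmod2$. In that case we put $m=(N+b)/2$ and $e=(N-b)/2$, and define
\[\ell_b(\ul a)=\dim H/\mc F^mH,\qquad\Delta_b(\ul a)=\dim(\mc F^mH\cap\mc G^eH).\]
We omit $\ul a$ when it is clear. We will show that the three generating functions are $\bR_{b,m}$, $\bL_b$ and $\bD_b$. By definition, with $\chi$ denoting Euler characteristic,
\begin{equation}\label{eq:F}
\begin{gathered}
\dim H^{2m-b}(C/\mc F^m)=r_{b,m}+\delta(2m-b=N)\,\ell_b,\\
\chi(C/\mc F^m)=\sum_b(-1)^br_{b,m}+(-1)^N\ell_{2m-N}.
\end{gathered}
\end{equation}
The group $H^{2m-b}(C/\mc F^m)$ vanishes if $b<0$, and also if $b=0$ and $m\neq0$. Moreover $C/\mc F^0=\kk$, in degree zero. Hence
\begin{equation}\label{eq:initial}
r_{b,m}=\ell_b=0\ \text{ for }b<0,\qquad\ell_0=\delta(N=0),\qquad r_{b,0}=\delta(b=0,\ N>0).
\end{equation}

\begin{lemma}\label{lem:G}
If $e\neq N$, then $\dim H/\mc G^eH=\dim H-\ell_{N-2e}$, and
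\[\dim H^{2e+b}(C/\mc G^e)=r_{b+1,N-e}+\delta(2e+b=N)\,(\dim H-\ell_b).\]
In particular, $\dim\mc F^mH+\dim\mc G^eH=\dim H$ whenever $m+e=N$ and $m\neq0$.
\end{lemma}

\begin{proof}
Put $f=N-e$. By \eqref{eq:duality}, the dual of $C\to C/\mc G^e$ is the inclusion $\mc F^{f-1}Z\to Z$, and total degree $2e+b$ corresponds to $2f-b$. By Lemma~\ref{lem:ZC}, the map $H^{2e+b}(C)\to H^{2e+b}(C/\mc G^e)$ is therefore dual to $H^{2f-b}(\mc F^fC)\to H^{2f-b}(C)$. The latter has rank $\delta(2f-b=N)(\dim H-\ell_b)$. By the long exact sequence, its kernel has dimension $r_{b+1,f}$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $e\neq N$ and $b=m-e$. Then
\[\dim\Top^{m,e}=(-1)^b\chi\big(C/(\mc F^m+\mc G^e)\big)-\sum_{j>b}(-1)^{b-j}r_{j,m}+\sum_{j\leq b}(-1)^{b-j}r_{j,N-e}+\varepsilon,\]
where
\[\varepsilon=\begin{cases}0&\text{if }m+e<N,\\ \Delta_b&\text{if }m+e=N,\\ (-1)^{b+N}(\ell_{N-2e}-\ell_{2m-N})&\text{if }m+e>N.\end{cases}\]
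For $e=N$, the formula holds up to an error that depends only on $N$ and $m$.
\end{lemma}

\begin{proof}
The complex $A=C/(\mc F^m+\mc G^e)$ ends in total degree $m+e$, where its cohomology is $\Top^{m,e}$. Consider the exact sequence
\begin{equation}\label{eq:MV}
0\to C/(\mc F^m\cap\mc G^e)\to C/\mc F^m\oplus C/\mc G^e\to A\to0.
\end{equation}
The intersection $\mc F^mC\cap\mc G^eC$ starts in degree $m+e+2$. So the first term has the same cohomology as $C$ in degrees $\leq m+e$. In degree $m+e$, the map that it induces to the middle term has a kernel of dimension $\delta(m+e=N)\Delta_b$. The long exact sequence gives
\[\begin{aligned}
\sum_{j<m+e}(-1)^j\dim H^j(A)={}&\sum_{j<m+e}(-1)^j\big(\dim H^j(C/\mc F^m)+\dim H^j(C/\mc G^e)-\dim H^j(C)\big)\\
&-(-1)^b\,\delta(m+e=N)\,\Delta_b.
\end{aligned}\]
Subtract this from $\chi(A)$, and substitute \eqref{eq:F} and Lemma~\ref{lem:G}.

If $e=N$, then $C/\mc G^e=C$. By \eqref{eq:initial}, the errors in the formulas of Lemma~\ref{lem:G} then depend on $\ul a$ only through $N$.
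\end{proof}

\section{Some homological algebra over the quadric}\label{sec:quadric}

Let $Q=R/(\omega)$. Besides weights, we use the degree in which $x_i,y_i$ have degree $1$ and $D^dV\oo\Sym^eV$ has degree $e-d$. Since $\partial$ is a matrix factorization of $\omega$, it defines an exact complex $\bb T$ with terms
\[\bb T_i=\bigoplus_{j\equiv i\ (\mathrm{mod}\ 2)}Q(-i)\oo\bw^jV\qquad(i\in\bb Z).\]
Keeping only the summands with $j\leq i$ gives a quotient complex $\bb F$. This is Tate's resolution of $Q/(\ul x)$ \cite[Theorem~4]{Tate}. Symmetrically, the complex $\bb G$ with terms
\[\bb G_i=\bigoplus_{s\geq0}Q(-i)\oo\bw^{n-i+2s}V\]
resolves $Q/(\ul y)\oo\bw^nV$. Comparing terms, we find that in weight $\ul a$
\begin{equation}\label{eq:Tor}
\begin{aligned}
H^{2m-b}(C/\mc F^m)&=\Tor^Q_b\big(\ol M,Q/(\ul x)\big)_{2m-N},\\
H^{2e+b}(C/\mc G^e)&=\Tor^Q_{n-b}\big(\ol M,Q/(\ul y)\oo\textstyle\bw^nV\big)_{2e+n-N}.
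\end{aligned}
\end{equation}

Let $R'=\kk[x_i^p,y_i^p]$ and $Q'=R'/(\omega^p)$. Let $M'\subset M$ be spanned by the monomials $u^{(p\ul d+(p-1)\ul1)}x^{p\ul e}$, where $\ul1=(1,\dots,1)$, and put $\ol M'=M'/\omega^pM'$. Then $M=R\oo_{R'}M'$, and so
\[\ol M=Q\oo_{Q'}\ol M'.\]
The pair $(Q',\ol M')$ is a copy of $(Q,\ol M)$. In this copy, weight $\ul v$ and degree $s$ become weight $p\ul v+(p-1)\ul1$ and degree $ps-(p-1)n$. The ring $Q$ has the free resolution over $Q'$
\begin{equation}\label{eq:periodic}
\cdots\overset{\omega}{\longrightarrow}R/(\omega^p)\overset{\omega^{p-1}}{\longrightarrow}R/(\omega^p)\overset{\omega}{\longrightarrow}R/(\omega^p).
\end{equation}
We write $C'$ and $H'$ for the double complex and its cohomology in weight $\ul a'$.

\begin{proposition}\label{prop:descent}
\begin{enumerate}
\item Suppose that $2m-b<N$. Then $H^{2m-b}(C/\mc F^m)$ is zero if $p\nmid m$, and is isomorphic to $H^{2m'-b}(C'/\mc F^{m'})$ if $m=pm'$.
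\item Suppose that $2e+b<N$. Then $H^{2e+b}(C/\mc G^e)$ is zero if $p\nmid N-e$, and is isomorphic to $H^{2e'+b}(C'/\mc G^{e'})$ if $N-e=p(N'-e')$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:periodic}, the groups $\Tor_l^{Q'}(\ol M',Q)$ are computed by a complex with terms $M/\omega^pM$. For $l\geq1$, only the blocks $J_c$ of $M$ with $c<p$ contribute. By (J1) such a block is generated in degree $1-c$. It contributes in degree $1+c+(l-1)p$ for odd $l$, and in degree $1-c+lp$ for even $l$. Both numbers exceed $l$.

Let $\bb E$ be $\bb F$ or $\bb G$, and let $Y$ be the module it resolves. There is a spectral sequence
\[E^1_{i,l}=\Tor_l^{Q'}(\ol M',\bb E_i)\Longrightarrow\Tor_{i+l}^{Q'}(\ol M',Y),\qquad\text{with }E^2_{i,0}=\Tor_i^Q(\ol M,Y).\]
Since $\bb E_i$ is generated in degree $i$, the terms with $l\geq1$ live in degrees $>i+l$. Therefore
\[\Tor_k^Q(\ol M,Y)_s\simeq\Tor_k^{Q'}(\ol M',Y)_s\qquad\text{for }s<k.\]
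By \eqref{eq:Tor}, this is exactly the range of each of the two statements.

For (1), write $Q/(\ul x)=\bigoplus y^{\ul\alpha}\,Q'/(\ul x^p)$, with $0\leq\alpha_i<p$. In the summand $\ul\alpha$, the copy of a Tor class of weight $\ul v$ and degree $2m'-|\ul v|$ has weight $p\ul v+(p-1)\ul1-\ul\alpha$. This equals $\ul a$ only when $\ul v=\ul a'$ and $\ul\alpha=(p-1)\ul1-\ul a^0$. Its degree is then $2pm'-N$, which proves (1).

For (2), write $Q/(\ul y)=\bigoplus x^{\ul\alpha}\,Q'/(\ul y^p)$. Take a class of weight $\ul v$, counting the factor $\bw^nV$, and of degree $n+|\ul v|-2f'$. Its copy in the summand $\ul\alpha$ has weight $p\ul v+\ul\alpha$. So $\ul v=\ul a'$ and $\ul\alpha=\ul a^0$, and the degree is $n+N-2pf'$. Since $2e+n-N=n+N-2(N-e)$, this proves (2).
\end{proof}

\begin{corollary}\label{cor:r}
If $p\nmid m$, then $r_{b,m}=0$. If $m=pm'\neq0$ and $j=2m'-N'$, then
\[\begin{aligned}
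r_{b,m}(\ul a)=r_{b,m'}(\ul a')&+\delta\big(b=j,\ N^0>(p-1)j\big)\,\ell_j(\ul a')\\
&+\delta\big(b=j+1,\ N^0<(p-1)j\big)\,\big(\dim H'-\ell_j(\ul a')\big).
\end{aligned}\]
\end{corollary}

\begin{proof}
If $2m-b<N$, apply Proposition~\ref{prop:descent}(1) and \eqref{eq:F}. We get zero for $p\nmid m$, and otherwise $r_{b,m'}(\ul a')+\delta(b=j)\ell_j(\ul a')$.

If $2m-b\geq N$, put $e=N-m$. Then $2e+b-1<N$, and Lemma~\ref{lem:G} gives $r_{b,m}=\dim H^{2e+b-1}(C/\mc G^e)$. Apply Proposition~\ref{prop:descent}(2), and then Lemma~\ref{lem:G} in weight $\ul a'$. We get zero for $p\nmid m$, and otherwise $r_{b,m'}(\ul a')+\delta(b=j+1)(\dim H'-\ell_j(\ul a'))$.

Finally, $2m-N=pj-N^0$. So $b=j$ falls in the first case exactly when $N^0>(p-1)j$, and $b=j+1$ falls in the second exactly when $N^0<(p-1)j$.
\end{proof}

\section{The two filtrations on total cohomology}\label{sec:filtrations}

In this section $b\geq1$, $b\equiv N\pmod2$, and $m=(N+b)/2$. For $s=0,1$ we put
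\[\Gamma_s(\ul a)=(-1)^N\sum_{I}\ \sum_{1\leq c\leq b-1-|I|}(-1)^{|I|}\,c^s\,\nu_c(\ul a-\ul1_I).\]
By (J1), the nonzero terms have $|I|+1+c\equiv N\pmod2$. Hence $\Gamma_s(\ul a)$ is the coefficient of $z^{\ul a}$ in $\sum_{c\geq1}(-1)^{c-1}c^s\,\bN_c\sum_{i\geq0}E_{b-1-c-2i}$. When $p\mid m$ we also put
\[j=2m/p-N',\qquad c_0=b-j=(p-1)j-N^0,\qquad\text{so that}\quad N^0=(p-1)b-pc_0.\]
We will use the following observation to pass to generating functions.
\begin{itemize}
\item[$(*)$] Let $Y$ be a series supported in degrees $\equiv b-c\pmod2$. If $p\mid m$ and $c=c_0$, the coefficient of $z^{\ul a}$ in $h^{(p)}_{(p-1)b-pc}F^p(Y)$ equals that of $z^{\ul a'}$ in $Y$. Otherwise it is zero.
\end{itemize}
Indeed, a nonzero coefficient forces $N+b=p(N'+b-c)$, which is a multiple of $2p$.

\subsection{The dimensions of the filtered pieces}

\begin{proposition}\label{prop:L}
We have $\sum_{\ul a}\dim H_{\ul a}\,z^{\ul a}=\bH_0+\bH_1$. The generating functions of $\ell_b(\ul a)$ and $r_{b,m}(\ul a)$ are $\bL_b$ and $\bR_{b,m}$, for all values of the indices.
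\end{proposition}

\begin{proof}
The number $\chi(C/\mc F^m)$ is the coefficient of $t^m$ in $P_{\ul a}(1,t)/(1-t)$. By Lemma~\ref{lem:hilbert},
\[\chi(C/\mc F^m)=\delta(p\mid m)\,\chi(C'/\mc F^{m/p})+(-1)^N\Gamma_0(\ul a).\]
Substitute \eqref{eq:F} on both sides and use Corollary~\ref{cor:r}. If $p\nmid m$ we obtain $\ell_b(\ul a)=\Gamma_0(\ul a)$. If $p\mid m$, the terms $r_{\bullet,m/p}(\ul a')$ cancel, and
\[(-1)^{N+j}\big(\ell_b(\ul a)-\Gamma_0(\ul a)\big)=\ell_j(\ul a')-\delta(c_0<0)\,\ell_j(\ul a')+\delta(c_0>0)\big(\dim H'-\ell_j(\ul a')\big).\]
That is,
\begin{equation}\label{eq:ell}
\ell_b(\ul a)=\Gamma_0(\ul a)-\delta(c_0>0)(-1)^{c_0-1}\dim H'+\delta(c_0=0)\,\ell_b(\ul a').
\end{equation}

To find $\dim H'$, take $\ul a=p\ul a'$ and let $m$ be a large multiple of $p$. Then $b=pj$, and by (J2) only $I=\emptyset$ contributes to $\Gamma_0$. We have $\ell_b=\ell_{b-2}=\dim H$. Comparing the formulas for $m$ and $m-1$ gives $\dim H'=(-1)^{j+1}\nu_{pj-1}(p\ul a')$. This is $\nu_1(p\ul a')$ for even $N'$ and $\nu_{p-1}(p\ul a')$ for odd $N'$, which proves the first assertion.

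By $(*)$, our formulas for $\ell_b$ are now the coefficients of \eqref{eq:L}. Corollary~\ref{cor:r} is the coefficientwise form of \eqref{eq:R}. The initial values agree by \eqref{eq:initial}.
\end{proof}

\subsection{The relative position of the filtrations}
We begin with three cases in which the filtrations are transverse.

\begin{lemma}\label{lem:transverse}
We have $\Delta_b=0$ if $p\nmid m$, or if $p=2$, or if $\omega$ has no block $J_1$ on the part of $K$ of exterior degree $b$.
\end{lemma}

\begin{proof}
Put $e=N-m$. By Lemma~\ref{lem:ZC}, a class in $\mc F^mH\cap\mc G^eH$ is represented by cycles $v_1\in\mc F^{m-1}Z$ and $v_2\in\mc G^{e-1}Z$. In total degree $N-1$ these two subcomplexes span $Z$. So $v_1-v_2=\partial(w_1+w_2)$ with $w_1\in\mc F^{m-1}Z$ and $w_2\in\mc G^{e-1}Z$. The cycle $v=v_1-\partial w_1=v_2+\partial w_2$ has bidegree $(m,e)$, so it lies in $\Soc^{m,e}$.

If $p\nmid m$, then \eqref{eq:relations} gives $v=\partial\sigma v/m$. If there is no block $J_1$, then $v\in\omega K$. In both cases the class of $v$ in the cohomology of $C$ is zero. If $p=2$, then $\dim H\leq1$ by Proposition~\ref{prop:L} and \cite[Corollary~3.5]{KMRR}. The last assertion of Lemma~\ref{lem:G} then gives $\Delta_b=0$.
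\end{proof}

In the next three lemmas, $p$ is odd and $p\mid m$. We write $X\approx Y$ if $X-Y$ depends only on $b$, $N^0$ and $\ul a'$, where zero entries of $\ul a'$ are ignored. By Corollary~\ref{cor:r} and \eqref{eq:initial}, each of the invariants $r$ is $\approx0$.

\begin{lemma}\label{lem:deRham}
$\sum_e(-1)^{m-e}\dim\Top^{m,e}\approx0$.
\end{lemma}

\begin{proof}
Since $p\mid m$, the relations \eqref{eq:relations} show that $\sigma$ makes $\Top^{m,\bullet}$ a complex. Summed over all weights of total degree $N$, its homology is a graded polynomial functor $\mc J$ of $V$. Its weight spaces are $\mc J_{\ul a}=\Hom(D^{\ul a},\mc J)$, where $D^{\ul a}=D^{a_1}\oo\cdots\oo D^{a_n}$ \cite[Section~2]{FS}.

We claim that $\Hom(\bw^2\oo D^{\ul v},\mc J)=0$ for every $\ul v$. Let $Y\subset K_{(1,1)}$ be the $(-1)$-eigenspace for the exchange of the two indices. Since $p$ is odd, the space in question is the $\sigma$-homology of $\Top(Y\oo K_{\ul v})$ in first degree $m$.

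The element $g=u_1\xi_2-u_2\xi_1$ has bidegree $(1,0)$ and satisfies $\sigma g=0$. The space $Y$ has the basis $g,\theta g,\eta g,\eta\theta g$. As a module over $\kk\langle\theta,\eta\rangle/(\theta^2,\eta^2)$, it is defined by the single relation $(\theta\eta+2\eta\theta)g=0$. It follows that $k\mapsto g\oo k$ induces an isomorphism
\[K_{\ul v}/\phi K_{\ul v}\simeq\Top(Y\oo K_{\ul v}),\qquad\text{where }\phi=\eta\theta+2\theta\eta.\]
It commutes with $\sigma$ up to sign, and raises the first degree by one. Since $2\theta\phi=\phi\theta$, the operator $\theta$ acts on the left side. In first degree $m-1$ we have $\sigma\theta+\theta\sigma=-1$, so $\sigma$ is exact there. This proves the claim.

If $p\nmid s+1$, the Koszul complex $0\to D^{s+1}\to D^s\oo D^1\to D^{s-1}\oo\bw^2\to\cdots$ is split exact. So $D^s\oo D^1$ is the direct sum of $D^{s+1}$ and a summand of $D^{s-1}\oo\bw^2$. By the claim, $\mc J_{(s+1,\ul v)}\simeq\mc J_{(s,1,\ul v)}$. Repeating this step gives $\mc J_{\ul a}\simeq\mc J_{(p\ul a',1^{N^0})}$, and we take Euler characteristics.
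\end{proof}

\begin{lemma}\label{lem:Gamma}
$\Delta_b(\ul a)\approx\Gamma_1(\ul a)$.
\end{lemma}

\begin{proof}
Multiply the formula of Lemma~\ref{lem:top} by $(-1)^{m-e}$ and sum over $-m\leq e\leq m$. By Lemma~\ref{lem:deRham} and \eqref{eq:F},
\[(-1)^N\Delta_b\approx\sum_{N-m<e\leq m}\big(\chi(C/\mc F^m)-\chi(C/\mc F^{N-e})\big)-\sum_{e\leq m}\chi\big(C/(\mc F^m+\mc G^e)\big).\]
For $m_1\leq m$, the term $(-1)^{m_1-e_1}\dim C^{m_1,e_1}$ occurs $\max(0,m+m_1-N)$ times in the first sum, and $m-e_1+1$ times in the second. If $m+m_1<N$, then $2m_1<N$, so $\chi(C^{m_1,\bullet})\approx0$ by \eqref{eq:F} and \eqref{eq:initial}. We may therefore replace the maximum by $m+m_1-N$, which gives
\[(-1)^N\Delta_b\approx\sum_{m_1\leq m}\sum_{e_1}(m_1+e_1-N-1)(-1)^{m_1-e_1}\dim C^{m_1,e_1}=\Phi(P_{\ul a}).\]
Here $\Phi$ is the linear functional $w^it^{m_1}\mapsto\delta(m_1\leq m)(2m_1-i-N-1)$.

Apply $\Phi$ to the formula of Lemma~\ref{lem:hilbert}. The second term gives $(-1)^N\Gamma_1(\ul a)$. The value on the first term is determined by $\widetilde P_{\ul a}(1,t)$ and by the coefficient of $t^m$ in
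\[\frac1{1-t^p}\cdot\frac{d}{dw}\widetilde P_{\ul a}(w,t)\Big|_{w=1}.\]
That coefficient involves only exponents of $t$ divisible by $p$. By the last part of Lemma~\ref{lem:hilbert}, both quantities depend only on $\ul a'$.
\end{proof}

It now suffices to compute $\Delta_b$ for one weight with given $\ul a'$ and $N^0$. The next lemma treats the only difficult case.

\begin{lemma}\label{lem:special}
If $\ul a^0=(p-1)\ul1_{I_0}$ with $|I_0|=b$, then $\Delta_b(\ul a)=\Delta_b(\ul a')$.
\end{lemma}

\begin{proof}
After appending zeros to $\ul a$, we may assume that $n\geq b+2$. Shift positions and degrees in $\bb G$ by $2b-n$. It then becomes the quotient of $\bb T$ that keeps the exterior degrees $\geq2b-i$ in position $i$. In weight $\ul a$ we have $H=H_b(\ol M\oo\bb T)$. The two subspaces defining $\Delta_b$ are the kernels of the maps from $H$ to $H_b(\ol M\oo\bb F)$ and $H_b(\ol M\oo\bb G)$.

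For $\bb E\in\{\bb T,\bb F,\bb G\}$, let $\bb E^\circ$ be the $Q'$-summand spanned by the weights $\equiv\ul a+\ul1\pmod p$. In weight $\ul a$ we have $\ol M\oo_Q\bb E=\ol M'\oo_{Q'}\bb E^\circ$. Put $\ul\alpha=(p-1)\ul1-\ul a^0$. Let $\bb E'$ be the copy of $\bb E$ over $Q'$, with weights and degrees multiplied by $p$ and then shifted by those of $y^{\ul\alpha}$. For any complex, write $\Sigma(\bb E)=\coker(\bb E_b\to\bb E_{b-1})$.

\emph{Step 1: most terms are free.} Suppose that $I\neq I_0$, and choose $i$ in their symmetric difference. The coefficients of $\xi_I$ in $\bb E^\circ$ have $i$-th weight divisible by $p$. So the corresponding part of $R/(\ul x^p,\ul y^p)$ has the tensor factor $\kk[T_i]/(T_i^p)$, and by (J2) it is a sum of blocks $J_p$. By \eqref{eq:periodic}, $\Tor_1^{Q'}(\kk,(Q\xi_I)^\circ)=0$. Hence $(Q\xi_I)^\circ$ is free over $Q'$.

It follows that $\bb T^\circ_{b-1}$ is free, and so are $\bb F^\circ_i$ and $\bb G^\circ_i$ for all $i<b$. All three complexes are exact in position $b$. Thus we have, naturally in $\bb E$,
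\begin{equation}\label{eq:Tor1}
H_b(Y\oo\bb E^\circ)=\Tor_1^{Q'}(Y,\Sigma(\bb E^\circ))\qquad\text{for every $Q'$-module }Y.
\end{equation}
The same formula holds for $\bb E'$. The complexes $\bb F^\circ$ and $\bb F'$ both resolve $y^{\ul\alpha}Q'/(\ul x^p)$. The complexes $\bb G^\circ$ and $\bb G'$ both resolve a copy of $Q'/(\ul y^p)$ generated in weight $\ul a^0+\ul1$ and degree $(p+1)b-n$. By Schanuel's lemma,
\begin{equation}\label{eq:stable}
\Sigma(\bb E^\circ)\simeq\Sigma(\bb E')\quad\text{up to free summands}
\end{equation}
for $\bb E=\bb F$ and $\bb E=\bb G$, compatibly with weights and degrees.

\emph{Step 2: \eqref{eq:stable} also holds for $\bb E=\bb T$.} Let $Y_0=(R/(\ul x^p,\ul y^p)\oo\bw V)^\circ$. By \eqref{eq:Tor1}, the group $\Tor_1^{Q'}(\kk,\Sigma(\bb T^\circ))$ is spanned by the blocks of $\partial$ of size one on $Y_0$, in exterior degrees $\equiv b\pmod2$. In the other parity, $\omega$ has only blocks $J_p$. Since $p>2$, this rules out blocks of $\partial$ of size $2$ or $3$. So we have to count the blocks $J_1$ of $\omega$, and these occur only in the coefficient of $\xi_{I_0}$.

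That coefficient is a tensor product of $n$ modules $J_1\oplus J_{p-1}$. The two generators are $y_i^{p-1},x_i$ for $i\notin I_0$, and $x_i^{p-1},y_i$ for $i\in I_0$. By (J2) and (J3), each choice of an even number of factors $J_{p-1}$ gives one block $J_1$, and the odd choices give none. These blocks have the weights $p\ul1_I-\ul\alpha$ with $|I|\equiv b\pmod2$. By (J1), their degree in $\bb T_b$ is $n(p-1)+b=pb+|\ul\alpha|$. These are exactly the weights and degrees of $\Tor_1^{Q'}(\kk,\Sigma(\bb T'))$, which has dimension $2^{n-1}$.

The module $\Sigma(\bb T^\circ)$ is maximal Cohen--Macaulay over $Q'$, because it is a summand of the maximal Cohen--Macaulay $Q$-module $\Sigma(\bb T)$. By \cite{Kn,BEH}, every graded maximal Cohen--Macaulay $Q'$-module is a sum of shifts of $Q'$ and of two spinor modules. The spinor modules are the cokernels of two consecutive maps in $\bb T'$, and their degree zero endomorphisms are scalars.

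Remove a maximal multigraded free summand from $\Sigma(\bb T^\circ)$. The dimension of $\Tor_1$ shows that what remains is isomorphic to a single spinor module. The isomorphism is unique up to a scalar, so it is homogeneous for weights as well. The weights and degree found above identify this module with $\Sigma(\bb T')$.

\emph{Step 3: comparison of the filtrations.} By \eqref{eq:Tor1} and \eqref{eq:stable}, we have $H\simeq H'$. Under \eqref{eq:stable}, the projection $\Sigma(\bb T^\circ)\to\Sigma(\bb F^\circ)$ induces a map $\Sigma(\bb T')\to\Sigma(\bb F')$ that preserves weights and degrees. Lift it to the terms in positions $b$ and $b-1$. The generators of each term have equal degrees and distinct weights, so the lift has the form $\xi_I\mapsto\lambda_I\xi_I$ with $\lambda_I\in\kk$. Since it commutes with $\partial$, we have $\lambda_I=\lambda_{I\setminus\{i\}}$ whenever $|I|\leq b$ and $i\in I$. So the map is a scalar multiple of the natural projection.

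The same argument applies to $\bb G$. Hence $H'\simeq H$ carries each of the two subspaces defining $\Delta_b(\ul a')$ into the corresponding subspace of $H$. By Lemma~\ref{lem:G}, on each side the two dimensions add up to $\dim H$. Both inclusions are therefore equalities.
\end{proof}

\begin{proposition}\label{prop:D}
For all $p$ and all $b\geq1$ we have $\sum_{\ul a}\Delta_b(\ul a)z^{\ul a}=\bD_b$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transverse} and $(*)$, it suffices to show that for odd $p$ and $p\mid m$,
\begin{equation}\label{eq:Delta}
\Delta_b(\ul a)=\Gamma_1(\ul a)-\delta(c_0>0)(-1)^{c_0-1}c_0\dim H'+\delta(c_0=0)\,\Delta_b(\ul a').
\end{equation}
Write $N^0=k(p-1)+s$ with $0\leq s\leq p-2$. By Lemma~\ref{lem:Gamma}, we may replace $\ul a$ by the concatenation $(p\ul a',(p-1)^k,s)$. Put $v=j-k$, so that
\[b=pv+k-s,\qquad c_0=(p-1)v-s.\]
Let $I_0$ be the set of positions of the $k$ entries $p-1$, and let $I_1$ be $I_0$ together with the last position. By (J2), $M_{\ul a-\ul1_I}$ has no blocks of size less than $p$ unless $I$ is $I_0$ or $I_1$.

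If $c_0=0$, then $v=s=0$ and $b=k$, so Lemma~\ref{lem:special} applies. If $c_0\neq0$, then $b\notin\{k,k+1\}$, so $\Delta_b(\ul a)=0$ by Lemma~\ref{lem:transverse}.

It remains to compute $\Gamma_1(\ul a)$. If $c_0\leq0$, then $v\leq0$ and $b\leq k$, so $\Gamma_1(\ul a)=0$. Suppose that $c_0>0$, that is, $v\geq1$. By \eqref{eq:factor} and (J3), with congruences taken modulo $2p$,
\[\nu_c(\ul a-\ul1_{I_0})=(-1)^v\dim H'\cdot\big(\delta(c\equiv pv+s+1)-\delta(c\equiv pv-s-1)\big).\]
The same formula holds for $I_1$, with $s$ in place of $s+1$. In $\Gamma_1$, the ranges of summation are $1\leq c\leq pv-s-1$ for $I_0$, and $1\leq c\leq pv-s-2$ for $I_1$.

Group the terms $c=pi\pm(s+1)$ and $c=pi\pm s$ according to $i$, where $0\leq i\leq v$ and $i\equiv v\pmod2$. Remove the common factor $(-1)^{N+k+v}\dim H'=(-1)^{c_0}\dim H'$. Then $i=0$ contributes $1$, each $i$ with $0<i<v$ contributes $2$, and $i=v$ contributes $-(pv-s-1)$. The total is $(v-1)-(pv-s-1)=-c_0$. Hence $\Gamma_1(\ul a)=(-1)^{c_0-1}c_0\dim H'$, and \eqref{eq:Delta} follows.
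\end{proof}

\section{Cohomology characters and syzygies}\label{sec:characters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a weight with $N=d+b+e$, and put $m=b+e$. Then $m+e\geq N$ and $N-e=d+b$. Taking Euler characteristics in \eqref{eq:MV}, and using \eqref{eq:F} and Lemma~\ref{lem:G}, we get
\[\chi\big(C/(\mc F^m+\mc G^e)\big)=\chi(\mc F^mC\cap\mc G^eC)+\sum_j(-1)^j(r_{j,m}-r_{j,N-e})+(-1)^N(\ell_{2m-N}-\ell_{N-2e}).\]
Substitute this into Lemma~\ref{lem:top}. The terms involving $\ell$ cancel, and we are left with
\[\begin{aligned}
\dim\Top^{m,e}={}&\sum_{i,j\geq1}(-1)^{i+j}\dim C^{m+i,e+j}\\
&+\sum_{j\leq b}(-1)^{b-j}r_{j,e+b}-\sum_{j>b}(-1)^{b-j}r_{j,d+b}+\delta(d=e)\,\Delta_b.
\end{aligned}\]
Here $C^{m+i,e+j}$ is zero for $i>d$. For $i\leq d$ it is the weight $\ul a$ part of
\[\bw^{b+i-j}V\oo H^1(\PP,D^{d+1-i}\mc R(e+j-1)).\]
Sum over $\ul a$, and apply Lemma~\ref{lem:hooks} and Propositions~\ref{prop:L} and~\ref{prop:D}.
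\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Fix a weight with $N=d+m$. Then $C^{m,\bullet}$ is a strand of the Koszul complex of $\ol M_d$. Its cohomology in total degree $2m-b$ is the weight $\ul a$ part of $\Tor_b^S(\ol M_d,\kk)_m$. Consider the exact sequence
\[0\to C^{m,\bullet}\to C/\mc F^m\overset{\pi}{\to}C/\mc F^{m-1}\to0.\]
At least one of $m$ and $m-1$ is prime to $p$. By Corollary~\ref{cor:r}, $H$ surjects onto the cohomology of the source or of the target of $\pi$. In either case, the image of $\pi$ in cohomology equals the image of $H$.

By \eqref{eq:F}, the kernel of $\pi$ in cohomological degree $2m-b$ has dimension $r_{b,m}+\delta(2m-b=N)(\ell_b-\ell_{b-2})$. Its cokernel in degree $2m-b-1$ has dimension $r_{b-1,m-1}$. The condition $2m-b=N$ means $m=d+b$. The long exact sequence and Proposition~\ref{prop:L} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flag}]
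(1) The direct image of $\mc O(\lambda)$ on the incidence correspondence is a bundle of relative differential forms over $\PP$, twisted by a line bundle, and there are no higher direct images. By Bott's formula on the fibers, this bundle has at most one nonzero direct image on $\PP$. Up to a twist, that image is $\mc O$, or some $\bb W_{d,b}\mc R$, or the dual of some $\bb W_{d,b}\mc R$. So Theorem~\ref{thm:main}, Lemma~\ref{lem:hooks} and Serre duality give its cohomology.

(2) The facet of $\lambda$ for the affine Weyl group is determined by the relative order of the integers $l_i+pk$, for $1\leq i\leq n$ and $k\in\bb Z$. The interval $[l_{n-1},l_{n-1}+p)$ contains $l_2,\dots,l_{n-1}$. Move the distinct values $l_i+pk$ in this interval down to consecutive integers starting at $l_{n-1}$, keeping their order, and extend this move $p$-periodically. We obtain a weight $\mu$ in the same facet as $\lambda$. At most one gap was occupied, so $\mu$ satisfies (1).

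By the translation principle \cite[II.7.11]{Jan}, there is an exact functor that takes $H^i(\mc O(w\cdot\mu))$ to $H^i(\mc O(w\cdot\lambda))$, for all $i$ and all $w$ in the affine Weyl group. Expand the character of $H^i(\mc O(\mu))$ in the Weyl characters of the weights $w\cdot\mu$, and replace each $w\cdot\mu$ by $w\cdot\lambda$. The result is the character of $H^i(\mc O(\lambda))$.
\end{proof}

\end{document}
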